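\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A detour proof of the Day--Johnson theorem\\ on monochromatic odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day and Johnson proved that for every $r$ there is, for some $k$, a $k$-colouring of the edges of $K_{2^k+1}$ with no monochromatic odd cycle shorter than $r$. We give a short proof that uses no layered partitions, coordinates or homomorphisms to cycles. It rests on a new recolouring step that forces odd cycles to make a detour. Changing one rule in this step recovers their quantitative bound as well.
\end{abstract}

\section{Introduction}

All colourings are edge-colourings. The \emph{odd girth} of a colour is the length of the shortest odd cycle in that colour, or $\infty$ if there is none. The odd girth of a colouring is the minimum over its colours.

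Every $k$-colouring of $K_{2^k+1}$ has a monochromatic odd cycle. Erd\H{o}s and Graham \cite{EG} asked for the largest possible odd girth $L(k)$ of such a colouring, and Chung \cite{Chung} asked whether $L(k)$ is unbounded. Day and Johnson showed that it is.

\begin{theorem}[Day and Johnson \cite{DJ}]\label{main}
For every positive integer $r$ there exist an integer $k$ and a $k$-colouring of $K_{2^k+1}$ with odd girth at least $r$.
\end{theorem}

\paragraph{Previous work.}
Day and Johnson obtained $L(k)\ge 2^{\sqrt{2\log_2k-O(1)}}$. The best known upper bound is $L(k)=O(k^{3/2}2^{k/2})$, due to Janzer and Yip \cite{JY}. Zhu \cite{Zhu} independently found the Day--Johnson construction in an algebraic form and gave an exact count of the colours it uses. His is the simplest previous proof that we know of. He also explained the link with earlier work of Bohman and Holzman \cite{BH} on Shannon capacity, which implies $L(2^j)\ge 2j+3$. Luo and Xu \cite{LX} extended the Day--Johnson construction to higher chromatic numbers. Theorem~\ref{main} also follows from Steiner's superexponential Ramsey bounds \cite{Steiner}, whose more involved proof builds on OpenAI's construction for triangles.

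\paragraph{What is new.}
The proofs of Day--Johnson and Zhu duplicate every vertex but one, and then split one colour into two. As Zhu shows, the Bohman--Holzman construction also fits this scheme. We keep the scheme and replace the splitting step and its analysis.

In the earlier proofs each colour carries a homomorphism to a long odd cycle, written as a cyclic sequence of layers in \cite{DJ} and as an integer coordinate in \cite{Zhu}. The splitting is defined layer by layer. One must then exhibit two new homomorphisms and check them against each type of edge.

Our step needs none of this. It distinguishes only two sets of vertices, $S$ and $T$, and its definition involves neither distances nor the current odd girth. One observation handles both resulting colours: \emph{an odd cycle has to visit the copies of $S$ twice}. The only invariant is that all monochromatic odd cycles share a vertex. Day and Johnson remark that this property characterises their layered colourings, but they do not use it.

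Section~\ref{proof} is the complete proof of Theorem~\ref{main}. Section~\ref{more} derives the other two results of \cite{DJ}, to show that nothing is lost. We claim no new bounds.

\section{The proof}\label{proof}

Call a colouring \emph{rooted} if some vertex $o$ lies on every monochromatic odd cycle. Recall that a closed walk of odd length contains an odd cycle that is no longer than the walk.

\begin{lemma}\label{step}
Suppose that in a rooted colouring of $K_{n+1}$ the colour red has odd girth at least $g$. Then $K_{2n+1}$ has a rooted colouring with one additional colour, blue, in which red and blue both have odd girth greater than $g$, and no other colour has smaller odd girth than before.
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices other than $o$. The red graph on $V$ is bipartite, say with sides $A$ and $B$. Let $S\subseteq A$ and $T\subseteq B$ be the sets of red neighbours of $o$ on the two sides. A red path in $V$ from $S$ to $T$ forms an odd cycle with $o$, so
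\begin{equation}\label{far}
\text{every red walk in $V$ from $S$ to $T$ has at least $g-2$ edges.}
\end{equation}

\emph{The colouring.} Add a twin $v'$ of each $v\in V$, and write $X'=\{v':v\in X\}$. Give each edge not of the form $vv'$ the colour of the edge obtained by erasing primes. Erasing primes turns a monochromatic cycle into a closed walk of the same colour and length. So, thus far, no odd girth has decreased and every monochromatic odd cycle contains $o$. Now colour the following edges blue, where $u,v\in V$:
\begin{itemize}
\item[(a)] all edges $vv'$;
\item[(b)] all edges from $o$ to $S\cup T'$;
\item[(c)] all red edges $uv'$ with $u\notin S$.
\end{itemize}
With $o$ removed, the blue graph is bipartite with sides $V$ and $V'$, and the red graph is bipartite with sides $A\cup A'$ and $B\cup B'$. Thus the colouring is rooted. Moreover, a red or blue odd cycle consists of $o$ and a path $P$ joining neighbours of $o$ on opposite sides. This path runs
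\[
\text{from $S$ to $T'$ if it is blue,}\qquad\text{from $S'$ to $T$ if it is red.}
\]

\emph{The detour.} By (c), a blue $P$ must begin with an edge $ss'$, where $s\in S$, and a red $P$ can enter $V$ only at a vertex of $S$. Either way, $P$ visits $S\cup S'$ again after its first vertex. From that visit it needs at least $g-2$ further edges: erase primes, skip the twin edges, and apply \eqref{far}. Hence $P$ has more than $g-2$ edges, and the cycle has more than $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A monochromatic triangle is a rooted $1$-colouring of $K_{2^1+1}$. Given a rooted $k$-colouring of $K_{2^k+1}$ with odd girth at least $g$, apply Lemma~\ref{step} to each of its $k$ colours in turn. The result is a rooted $2k$-colouring of $K_{2^{2k}+1}$ with odd girth greater than $g$. Repeat until the odd girth is at least $r$.
\end{proof}

For example, the first step turns the red triangle $o\,s\,t$ into the red pentagon $o\,s'\,t'\,s\,t$ and the blue pentagon $o\,s\,s'\,t\,t'$.

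\section{The quantitative bound and Ramsey numbers}\label{more}

The proof above gives $L(2^j)\ge 2j+3$. To get the stronger bound of \cite{DJ}, we make the blue path waste every second step. The resulting recolouring is essentially that of Day and Johnson, but it can be checked by the same detour argument.

\begin{lemma}\label{fast}
If $g\ge3$ is odd, then in Lemma~\ref{step} we can give red odd girth at least $g+2$ and blue odd girth at least $2g-1$.
\end{lemma}

\begin{proof}
Let $h(v)=h(v')$ be the minimum of $g-2$ and the distance from $S$ to $v$ in the red graph on $V$. Replace rule (c) by
\begin{itemize}
\item[(c$^*$)] all red edges $uv'$ with $h(v)<h(u)$.
\end{itemize}
Only the last paragraph of the proof changes. Along $P$, the function $h$ goes from $0$ to $g-2$ and changes by at most $1$ at each step. So at least $g-2$ steps increase $h$.

A red $P$ has a step from $V'$ to $V$, and by (c$^*$) this step does not increase $h$. The cycle therefore has length greater than $g$, and so at least $g+2$.

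A blue $P$ alternates between $V$ and $V'$, starting in $V$ and ending in $V'$. No step from $V$ to $V'$ increases $h$. So $P$ has at least $2(g-2)+1$ edges, and the cycle has at least $2g-1$.
\end{proof}

The next two deductions follow \cite{DJ} and are included for completeness.

\begin{corollary}
Let $c=\prod_{i\ge0}(1+2^{-i})\approx4.7685$. If $t$ is a positive integer and $k\ge c\,2^{(t-1)(t-2)/2}$, then $L(k)>2^t$. In particular, $L(k)>2^{\sqrt{2\log_2(k/c)}}$ for all $k\ge5$.
\end{corollary}

\begin{proof}
Given a rooted colouring with odd girth at least $2^j+1$, where $j\ge1$, apply Lemma~\ref{fast} $2^{j-1}$ times to each of its colours. All colours, old and new, then have odd girth at least $2^{j+1}+1$, and their number has been multiplied by $2^{j-1}+1$. Starting from the triangle, we reach odd girth at least $2^t+1$ with
\[
\prod_{j=1}^{t-1}(2^{j-1}+1)<c\,2^{(t-1)(t-2)/2}
\]
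colours. Further applications of the lemma bring the number of colours to exactly $k$, and the number of vertices to $2^k+1$, without lowering the odd girth. For the last assertion, take the largest admissible $t$. Then $k<c\,2^{t(t-1)/2}$, so $t>\sqrt{2\log_2(k/c)}$.
\end{proof}

Let $R_k(C_r)$ be the least $n$ such that every $k$-colouring of $K_n$ has a monochromatic cycle of length $r$.

\begin{corollary}
For every odd $r\ge3$ there is an $\epsilon>0$ such that $R_k(C_r)>(r-1)(2+\epsilon)^{k-1}$ for all sufficiently large $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, fix an $f$-colouring $\mathcal A$ of $K_{2^f+1}$ with odd girth greater than $r$. For $k>f$, write $k-1=mf+q$ with $0\le q<f$. Then $m\ge (k-1)/(2f)$. Take the vertex set
\[
\{1,\dots,2^f+1\}^m\times\{1,2\}^q\times\{1,\dots,r-1\}.
\]
Colour each pair according to the first coordinate in which it differs, with a separate palette for each coordinate. Use a copy of $\mathcal A$ for each of the first $m$ coordinates, and a single colour for each of the others. This uses $mf+q+1=k$ colours.

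The components of the last colour have only $r-1$ vertices. An $r$-cycle in any other colour would project to a closed walk of length $r$ in a colour of $\mathcal A$ or in $K_2$, which is impossible. Hence
\[
R_k(C_r)>(r-1)\,2^{k-1}(1+2^{-f})^m\ge(r-1)(2+\epsilon)^{k-1},
\]
where $2+\epsilon=2(1+2^{-f})^{1/(2f)}$.
\end{proof}

\end{document}
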